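\documentclass[11pt]{amsart}

\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pt}{\mathrm{pt}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Topological rigidity of partial flags]{A Hirzebruch--Kodaira Theorem for Partial Flag Varieties}
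\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M15; Secondary 14J45, 14E30, 14N35, 57R20}
\keywords{Fano manifold, partial flag variety, topological rigidity, nef cone, Bott integrality}

\begin{document}

\begin{abstract}
Let $F$ be a variety of partial flags in $\CC^N$ of Picard number at least
three, and suppose that one of the successive quotients of the flag has
dimension one. The other quotients may have any dimensions. We prove that
every smooth Fano variety homeomorphic to $F$ is a partial flag variety,
with the same quotient dimensions in some order.

Without the assumption on the quotients, we show that such a Fano variety
has no birational contraction, and that it is a flag variety as soon as one
of its contractions of Picard number one is the expected Grassmannian.
Birational contractions are excluded by studying correspondences that
commute with divisor classes. One Grassmannian produces the others because
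a base point would give a vector bundle violating Bott integrality.
\end{abstract}

\maketitle

\section{Introduction}

Let $n_1,\ldots,n_m$ be positive integers with sum $N$, and put
$d_k=n_1+\cdots+n_k$. The \emph{partial flag variety}
$F=\Fl(n_1,\ldots,n_m)$ parametrizes chains
$W_1\subset\cdots\subset W_{m-1}\subset\CC^N$ with $\dim W_k=d_k$.
We call the $n_i$ its \emph{steps}. The Picard number of $F$ is $m-1$.
Permuting the steps does not change the underlying smooth manifold, although
it usually changes the variety. Our main result says that this is the only
freedom among Fano varieties.

\begin{theorem}\label{thm:main}
Let $F=\Fl(n_1,\ldots,n_m)$, where $m\ge4$ and $n_j=1$ for some $j$.
A smooth Fano variety $X$ homeomorphic to $F$ is isomorphic to
$\Fl(n_{\sigma(1)},\ldots,n_{\sigma(m)})$ for some permutation $\sigma$.
The same holds if there is a homotopy equivalence $X\to F$ preserving the
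rational Pontryagin classes.
\end{theorem}

The first assertion follows from the second by Novikov's theorem
\cite{Novikov}. The model for such statements is the theorem of Hirzebruch
and Kodaira on projective space \cite{HK}. Watanabe \cite{Watanabe} recently
proved that a smooth Fano variety homotopy equivalent to a complete flag
variety $G/B$ is isomorphic to it. Of the $2^{N-1}$ sequences of steps with
sum $N$, one gives the complete flag variety. Theorem~\ref{thm:main} applies
to all but $O(1.62^N)$ of them.

Most of the argument needs no condition on the steps. Let
$H_k\in H^2(F,\ZZ)$ be the pullback of the Pl\"ucker class of $\Gr(d_k,N)$.

\begin{theorem}\label{thm:second}
Let $F=\Fl(n_1,\ldots,n_m)$ with $m\ge4$, let $X$ be a smooth Fano variety,
and let $X\to F$ be a homotopy equivalence preserving the rational
Pontryagin classes. After a permutation of the steps, the following hold.
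\begin{enumerate}[label=\textup{(\arabic*)}]
\item $c_1(X)=c_1(F)$ and $\Nef(X)=\Nef(F)$. Every elementary contraction of
$X$ is of fiber type.
\item Let $X\to Y_k$ be the contraction defined by $H_k$. If
$Y_k\cong\Gr(d_k,N)$ for one value of $k$, then $X\cong F$.
\end{enumerate}
\end{theorem}

For complete flags, a definite quadratic relation among divisors bounds all
fibers of elementary contractions by one \cite{Watanabe}. A partial flag
variety has in general no such relation, and the fibers that occur here are
a priori unknown varieties with the numerical invariants of Grassmannians.
We neither bound the special fibers nor identify the general ones
beforehand.

For (1), we attach to a birational contraction an operator on $H^*(F)$ that
commutes with a hyperplane of divisor classes, and we show that no such
operator exists. For (2), the Grassmannian $Y_k$ gives a rational map from
$Y_{k+1}$ to the next Grassmannian. If $n_{k+1}\ge2$, a line passing through
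a base point would produce a topological vector bundle on
$\PP^1\times\PP^{n_{k+1}}$ with nonintegral Euler characteristic
(Lemma~\ref{lem:bott}). The lines are supplied by quantum cohomology.
Finally, a step of size one yields the first Grassmannian
(Proposition~\ref{prop:seed}).

The bound on the Picard number in Theorem~\ref{thm:main} is sharp. We do not
know whether the step of size one or the condition on Pontryagin classes can
be dropped; see Remark~\ref{rem:limits}.

\section{Correspondences and extremal contractions}\label{sec:mori}

We work over $\CC$. From now on $F$ and $X$ are as in
Theorem~\ref{thm:second}, and $n$ is their dimension. We identify their
cohomology rings, and also $\Pic(X)$ with $H^2(X,\ZZ)$. A class in $H^{2p}$
is said to have \emph{degree} $p$. Let $S_k$ be the tautological bundle of
rank $d_k$ on $F$, and put $Q_k=\CC^N/S_k$ and $E_k=S_k/S_{k-1}$. The same
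letters denote their pullbacks to $X$, which are only topological bundles.

For $t\in\RR^m$ put $D_t=-\sum t_ic_1(E_i)$. This identifies $H^2(F,\RR)$
with $\RR^m/\RR(1,\ldots,1)$. The ample cone of $F$ is given by
$t_1>\cdots>t_m$, and
\begin{equation}\label{eq:canonical}
 -K_F=\sum_k(n_k+n_{k+1})H_k=D_t,\qquad t_i=N-d_i-d_{i-1}.
\end{equation}
We call $D_t$ \emph{regular} if the $t_i$ are distinct. View $F$ as the
manifold of orthogonal decompositions of $\CC^N$. Adding the summands within
each part of a partition of $\{1,\ldots,m\}$ gives a fiber bundle
$\pi:F\to F'$ over another flag manifold, which we call a \emph{merging}.

A class that is not regular comes from a nontrivial merging, so its $n$-th
power vanishes. Hence the ample cone of $X$ consists of regular classes.
\emph{We permute the steps so that it lies in the ample cone of $F$.}
The orientations of $X$ and $F$ then agree. The next argument follows
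\cite{HK}.

\begin{proposition}\label{prop:todd}
The first Chern classes and the Todd classes of $X$ and $F$ coincide.
\end{proposition}

\begin{proof}
The class $w_2$ is a homotopy invariant, so $c_1(X)-c_1(F)=2D_t$ with
$t\in\ZZ^m$. The $\widehat A$-classes agree, whence
$1=\chi(X,\cO_X)=\chi(F,D_t)$. Put $\mu_p=t_i-p$ for $d_{i-1}<p\le d_i$.
Weyl's formula gives
\[
 \prod_{p<q}(\mu_p-\mu_q)=\prod_{p<q}(q-p),
\]
so the $\mu_p$ are $N$ consecutive integers in some order. The $i$-th block
of them is a decreasing run of consecutive integers. By
\eqref{eq:canonical}, its mean is half the $i$-th coordinate of $c_1(X)$, up
to a constant independent of $i$. These means decrease because $c_1(X)$ is
ample. Thus $\mu_1>\cdots>\mu_N$, and $t$ is constant. Finally,
$\operatorname{td}=e^{c_1/2}\widehat A$.
\end{proof}

Let $\pi:F\to F'$ be a merging of relative dimension $f$. Put $\nu=\dim F'$
and regard $A=H^*(F',\RR)$ as a subring of $H^*(F,\RR)$. Fix a class
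$D_0$ that is regular on $F'$. It is K\"ahler for some ordering of the steps
of $F'$, so $A$ satisfies hard Lefschetz for $D_0$.

Let $M_w$ be the $\RR[D_0]$-submodule of $H^*(F,\RR)$ generated by the
classes $u$ of degree $p\le w/2$ with $D_0^{w-2p+1}u=0$. In any decomposition
into cyclic graded modules, it is the sum of those whose lowest and highest
degrees add up to at most $w$. Since $H^*(F,\RR)$ is free over $A$, with
generators in degrees $0,\ldots,f$ and only one in each extreme degree,
\begin{equation}\label{eq:strings}
 M_{\nu-1}=0,\quad M_\nu=A,\quad M_{\nu+2f-1}=\ker\pi_*,\quad
 M_{\nu+2f}=H^*(F,\RR).
\end{equation}

\begin{lemma}\label{lem:commute}
Let $T$ be a homogeneous linear operator on $H^*(F,\RR)$ that commutes with
multiplication by $D_0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $T$ has degree $-f$, then $T=\pi^*T_0\pi_*$ for an operator $T_0$
of degree zero on $A$.
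\item If $T$ has degree zero, then $T(A)\subset A$. If moreover $T$ commutes
with a divisor class $D$ that is regular on the fibers of $\pi$, then $T|_A$
commutes with $\pi_*(D^k)$ for every $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $T$ has degree $-s$, then $T(M_w)\subset M_{w-2s}$. With
\eqref{eq:strings} this gives (i). In (ii) it shows that $T$ preserves $A$
and $\ker\pi_*$, so $\pi_*T=T'\pi_*$ for some $T'$. For $u\in A$ we obtain
\[
 T'(\pi_*(D^k)\,u)=\pi_*T(D^ku)=\pi_*(D^k)\,Tu.
\]
As $\pi_*(D^f)$ is a nonzero constant, the case $k=f$ gives $T'=T|_A$.
\end{proof}

Let $\av:H^2(F,\RR)\to H^2(F',\RR)$ be the projection that averages the
$t_i$ over each part, with weights $n_i$. If $\av(D)=0$, then $\pi_*(D^{f+1})$
is a universal linear combination of the first Chern classes of the merged
bundles. It does not change when one of them is tensored by a line bundle,
so it is zero. For arbitrary $D$ this gives
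\begin{equation}\label{eq:average}
 \pi_*(D^{f+1})=(f+1)\,\pi_*(D^f)\,\av(D).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:second}\,\textup{(1)}]
Suppose that $\Nef(X)\ne\Nef(F)$. Then a facet of $\Nef(X)$ meets the ample
cone of $F$. Write its span as $W=\{t:\sum\beta_it_i=0\}$, where
$\sum\beta_i=0$. The corresponding elementary contraction $X\to Y$ is
birational, because the facet contains classes with $D^n>0$.

\smallskip\noindent
\emph{Step 1: an operator commuting with $W$.}
Let $E$ be a component of maximal dimension of the exceptional locus. By
\cite[Theorem~1.1]{Wis}, the dimensions of $E$ and of a general fiber of $E$
over its image add up to at least $n$. Hence $E\times_YE$ contains an
irreducible variety $\Gamma$ of dimension $n$. As a correspondence, $\Gamma$
defines an operator $T$ of degree zero that commutes with $W$. We have
$T(1)=0$, since $\Gamma$ does not dominate $X$. However, $\Gamma$ has positive
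degree in $X\times X$, so $T$ is not zero on the subring generated by
divisors.

\smallskip\noindent
\emph{Step 2: a condition for each pair of steps.}
Let $e_i$ be the standard basis of $\RR^m$. The vector $\beta$ is not a
multiple of any $e_i-e_j$, since $W$ contains regular classes. We claim that
for all $i\ne j$,
\begin{equation}\label{eq:alternative}
 \beta_i/n_i=\beta_j/n_j\qquad\text{or}\qquad
 \beta\in\langle e_i-e_j,\ e_k-e_l\rangle\ \text{ for some }k,l.
\end{equation}
Assume that the second alternative fails. A general $D_0\in W$ with
$t_i=t_j$ then has no other coincidence among its coordinates. It is thus
regular on the manifold $F'$ obtained by merging $i$ and $j$. By
Lemma~\ref{lem:commute} and \eqref{eq:average}, $T|_A$ commutes with
$\av(W)$.

Suppose that $\av(W)\not\subset W$. Since $\av(W)$ contains
$W\cap H^2(F',\RR)$, it equals $H^2(F',\RR)$, and $T$ kills all polynomials
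in these classes. Also $H^2(F,\RR)=W+H^2(F',\RR)$. So $T$ kills all
polynomials in divisors, contrary to Step~1. Therefore $\av(W)\subset W$,
which means that $\beta\circ\av$ is $0$ or $\beta$. The first case would make
$\beta$ a multiple of $e_i-e_j$. The second is the first alternative in
\eqref{eq:alternative}.

\smallskip\noindent
\emph{Step 3: the contradiction.}
If $\beta_j=0$, apply \eqref{eq:alternative} with $\beta_i\ne0$. It makes
$\beta$ a multiple of some $e_p-e_q$, which is impossible. So no coordinate
vanishes. A pair of coordinates of opposite signs now shows that $m=4$ and
\[
 \beta=x(e_i-e_j)+y(e_k-e_l),\qquad x,y>0,\quad
 \{i,j,k,l\}=\{1,2,3,4\}.
\]
The pair $(i,l)$ gives $x=y$. The pairs $(i,k)$ and $(j,l)$ give $n_i=n_k$
and $n_j=n_l$. The hyperplane $t_i+t_k=t_j+t_l$ meets the ample cone, so it is
$t_1+t_4=t_2+t_3$. Thus $n_1=n_4$ and $n_2=n_3$, and \eqref{eq:canonical}
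gives $-K_X\in W$. This contradicts the ampleness of $-K_X$.

Hence $\Nef(X)=\Nef(F)$. All classes on its boundary have $D^n=0$, so all
elementary contractions are of fiber type.
\end{proof}

For $J\subset\{1,\ldots,m-1\}$ let $p_J:X\to Y_J$ be the contraction defined
by $\sum_{k\in J}H_k$. We write $p_k$ for $p_{\{k\}}$, and $\pi_k$ for the
elementary contraction given by the complement of $\{k\}$. The following
facts will be used throughout.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For nef $L$ we have $h^0(X,L)=h^0(F,L)$, by
Proposition~\ref{prop:todd} and Kodaira vanishing. So $Y_J$ has the same
dimension and degree as its counterpart for $F$. Consequently a general fiber
$G$ of $p_J$ has the same class as in $F$. As $G$ is Fano with trivial normal
bundle, the numbers $h^0(G,L)$ are also the same as in $F$.
\item Every effective divisor on $X$ is nef. A prime divisor that does not
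dominate $Y_J$ is trivial on $G$, so it is the pullback of a Cartier divisor.
Thus $p_J^{-1}$ takes sets of codimension at least two to such sets, and the
class group of $Y_k$ is $\ZZ H_k$. The second coefficient of the Hilbert
polynomial then gives $K_{Y_k}=-NH_k$.
\end{enumerate}

Let $\Gamma_l\subset X\times X$ be the closure of the set of pairs that lie
in a common general fiber of $\pi_l$.

\begin{proposition}\label{prop:pairs}
If $n_l=1$ or $n_{l+1}=1$, then the image of $\Gamma_l$ in $Y_l\times Y_l$
has dimension $\dim Y_l+N-1$.
\end{proposition}

\begin{proof}
For $X=F$ the image is the variety of collinear pairs in $\Gr(d_l,N)$, which
has this dimension. The dimension is determined by the intersection numbers
of $\Gamma_l$ with divisors, so we show that these are the same as for $F$.

Let $\pi:F\to F'$ merge $l$ and $l+1$, and put $E=E_l\oplus E_{l+1}$, of rank
$e$. The operator $(\Gamma_l)_*-\pi^*\pi_*$ has degree $-f$ and commutes with
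$H^2(F',\RR)$. By Lemma~\ref{lem:commute}(i) it equals $\pi^*T_0\pi_*$, where
$T_0$ commutes with $H^2(F',\RR)$. By (a), $T_0(1)=0$. The pushforward of a
polynomial in divisors is a polynomial in $H^2(F',\RR)$ and the classes
$c_i(E)$. It therefore suffices to show that $T_0$ vanishes on
$B=H^*(\Gr(e,N),\RR)$.

Let $\pi':F'\to\Gr(e,N)$ merge all the other steps. Its relative dimension
$f'$ is positive because $m\ge4$. Take $D$ regular on its fibers and of
average zero. The class $\pi'_*(D^{f'+2})$ is a universal characteristic class
of $E^\perp$ that is invariant under twisting. So it is a multiple of
$2(N-e)\ch_2(E^\perp)-c_1(E^\perp)^2$. The multiple is nonzero: evaluated in
circle-equivariant cohomology, the class is a nonzero multiple of the
integral over the fiber of the square of a moment map. By
Lemma~\ref{lem:commute}(ii), $T_0$ preserves $B$ and commutes there with the
power sums $s_1,s_2$ of the Chern roots of $E^*$.

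Multiplication by the Vandermonde determinant identifies $B$ with
$\bigwedge^e(\RR[x]/(x^N))$. Here $s_k$ acts as the derivation induced by
$x^k$. The lowering operator of the Lefschetz $\mathfrak{sl}_2$ of $s_1$ is
induced by
\[
 \Lambda=(N-1)\partial-x\partial^2,\qquad\text{and}\qquad
 [[\Lambda,x^2],x^k]=-4k\,x^{k+1}.
\]
Having degree zero and commuting with $s_1$, the operator $T_0$ commutes with
$\Lambda$. By induction it commutes with every $s_k$. These generate $B$, and
$T_0(1)=0$, so $T_0|_B=0$.
\end{proof}

The use of lowering operators here is in the spirit of Looijenga and Lunts
\cite{LL}.

Let $A_l=H^*(\Gr(d_l,N),\QQ)\subset H^*(X,\QQ)$. We do not yet know that
these classes come from $Y_l$. The following weaker statement will be enough.

\begin{lemma}\label{lem:vanishing}
There are closed subsets $\Sigma\subset\Sigma'\subsetneq Y_l$, with $\Sigma$
of codimension at least two, having the following property. Let
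$\varphi:M\to X$ be a morphism from a variety. If $p_l\varphi$ is constant
with value outside $\Sigma'$, then $\varphi^*$ kills the classes of positive
degree in $A_l$. If $p_l\varphi$ factors through a morphism
$\PP^1\to Y_l\setminus\Sigma$ whose image is not contained in $\Sigma'$, then
$\varphi^*$ kills the classes of degree at least two in $A_l$.
\end{lemma}

\begin{proof}
Put $\nu=\dim Y_l$. By the decomposition theorem,
$Rp_{l*}\QQ\cong\bigoplus_jP_j[-j]$ with $P_j$ perverse, and each
$H^*(Y_l,P_j)$ satisfies hard Lefschetz for $H_l$ \cite[\S2.1]{dCM}.
Let $u\in A_l\cap H^q(X,\QQ)$ be primitive in $A_l$, so that
$H_l^{\nu-q+1}u=0$. For $j>\nu$, the operator $H_l^{j-q}$ is injective on
$H^q(Y_l,P_j[-j])$, so $u$ has no component there. Hence
$A_l\subset H^*(Y_l,P)$, where $P=\bigoplus_{j\le\nu}P_j[-j]$.

The support of $\mathcal H^q(P)$ has codimension at least $q$. Let $\Sigma$
and $\Sigma'$ be the unions of these supports for $q\ge2$ and for $q\ge1$.
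In the first case the pullback of $P$ to the point has cohomology only in
topological degree zero. In the second case its pullback to $\PP^1$ has only
$\mathcal H^0$ and a finitely supported $\mathcal H^1$, hence no
hypercohomology above topological degree two. On $A_l$, the map $\varphi^*$
factors through these groups.
\end{proof}

\section{Lines in the fibers}\label{sec:lines}

The next lemma rests on a lower bound for point descendants. This idea, and
its use to control the spectrum of quantum multiplication, come from OpenAI's
proof of the generalized Mukai conjecture \cite{OpenAI}. We claim no novelty
for the lemma, but include a proof of the form we need. It interprets the
descendants as equivariant volumes, as in \cite{Braverman}.

\begin{lemma}\label{lem:quantum}
Let $M$ be a positive-dimensional smooth Fano variety of index at least two.
In its small quantum cohomology ring, with all Novikov variables equal to
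one, $-K_M$ is not nilpotent.
\end{lemma}

\begin{proof}
Write $d=-K_M\cdot\beta$, and let
$G(t)=1+\sum_{\beta\ne0}\langle\tau_{d-2}(\pt)\rangle_\beta\,t^d$ be the
quantum period. Up to a power of $t$, it is a coordinate of a solution of the
quantum differential equation $ts'=(tU+\mu)s$, where $U$ is quantum
multiplication by $-K_M$ and $\mu$ is constant \cite{GGI}. If $U$ is
nilpotent, it has arbitrarily small operator norm for suitable norms. Then
$G(t)=O(e^{\epsilon t})$ as $t\to+\infty$ for every $\epsilon>0$. We show
that this is false.

Choose $x\in M$ such that all rational curves through $x$ are free. Embed $M$
in a projective space with $x=(1:0:\cdots:0)$. The space $Z_\beta$ of maps
$g:\PP^1\to M$ of class $\beta$ with $g(\infty)=x$ is smooth of dimension
$d$, or empty. It lies in the affine space $\mathbb A$ of tuples of
polynomials $(g_0,g_1,\ldots)$, where $g_0$ is monic of the appropriate degree
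and the others have lower degree. Scaling the variable defines a
$\CC^*$-action on $\mathbb A$ with positive weights.

Let $\mathcal Z$ be the stack of genus-zero stable maps to $M\times\PP^1$ of
class $(\beta,1)$ that are graphs near $\infty$, with value $x$ there.
Givental's morphism \cite{Givental} restricts to a proper equivariant map
$\mathcal Z\to\mathbb A$. The image of a point outside $Z_\beta$ is
determined by its parametrized component and by the $k\ge1$ points at which
trees are attached. Each tree has anticanonical degree at least two, so these
images form a set of dimension less than $d$. The virtual class of
$\mathcal Z$ therefore pushes forward to $[\overline Z_\beta]$. Virtual
localization \cite{GP} identifies the descendant with the equivariant
multiplicity of this cone:
\[
 \langle\tau_{d-2}(\pt)\rangle_\beta=\lim_{q\to1^-}(1-q)^dh_\beta(q)\ge0,
\]
where $h_\beta$ is the Hilbert series of $\overline Z_\beta$.

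Suppose that $g\in Z_\beta$. Its tangent space is $H^0(g^*T_M(-\infty))$, and
the spaces $H^0(g^*T_M(-j\infty))$ decrease strictly until they vanish.
Among the Taylor coefficients of the $g_i/g_0$ at $\infty$ we can thus choose
$d$ with independent differentials, the $j$-th having weight $w_j\le j$. They
are polynomials on $\mathbb A$. Hence
$h_\beta(q)\ge\prod_j(1-q^{w_j})^{-1}$ for $0<q<1$, and the descendant is at
least $1/d!$. Apply this to the covers of one rational curve through $x$, of
anticanonical degree $d_0$. We get
$G(t)\ge\sum_kt^{kd_0}/(kd_0)!\sim e^t/d_0$.
\end{proof}

A \emph{line of type $l$} is a rational curve $C\subset X$ with
$H_k\cdot C=\delta_{kl}$ for all $k$. Its degree for the ample class
$\sum H_k$ is one, so every component of the space of such curves is proper.

\begin{proposition}\label{prop:lines}
For every $l$, the lines of type $l$ cover $X$.
\end{proposition}

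\begin{proof}
Let $M$ be a general fiber of $\pi_l$, so that $-K_M=rH_l$ with
$r=n_l+n_{l+1}$. By Lemma~\ref{lem:vanishing}, $c(S_{l-1})$ and $c(Q_{l+1})$
restrict to $1$ on $M$. Thus $c(E_l)c(E_{l+1})=1$ on $M$. Quantum corrections
begin in degree $r$, so in the quantum ring
\[
 c(E_l)*c(E_{l+1})=1+\sum_{H_l\cdot\beta=1}
 \langle c_{n_l}(E_l),c_{n_{l+1}}(E_{l+1}),\pt\rangle_\beta .
\]
If some point of $M$ lies on no line, the sum vanishes. The Chern classes
then define a ring homomorphism from the ordinary cohomology of $\Gr(n_l,r)$
to the quantum ring of $M$. This makes $H_l=c_1(E_{l+1})$ nilpotent, contrary
to Lemma~\ref{lem:quantum}.
\end{proof}

\section{From one Grassmannian to the flag variety}\label{sec:propagation}

We write $\mathcal S$ for the holomorphic tautological subbundle on a
Grassmannian. Hoffman proved that a graded endomorphism of
$H^*(\Gr(d,N),\QQ)$ fixing $c_1$ is the identity or, when $N=2d$, the
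automorphism induced by duality \cite{Hoffman}.

\begin{lemma}\label{lem:hoffman}
Suppose that $Y_k\cong\Gr(d_k,N)$. Then $p_k^*c(\mathcal S)=c(S_k)$, or else
$N=2d_k$ and $p_k^*c(\mathcal S)=c(Q_k^*)$.
\end{lemma}

\begin{proof}
The Pl\"ucker class of $Y_k$ is $H_k$. By hard Lefschetz on $Y_k$ and
\eqref{eq:strings}, the injection $p_k^*$ has image in $A_k$. Now apply
Hoffman's theorem.
\end{proof}

Fix an $N$-dimensional vector space $V$, and consider the condition
\begin{equation}\tag{$P_k$}
 Y_k=\Gr(d_k,V)\quad\text{and}\quad p_k^*c(\mathcal S)=c(S_k).
\end{equation}
When it holds, we write $W_k(x)\subset V$ for the subspace $p_k(x)$. Our
hypotheses are symmetric under reversing the steps and dualizing all bundles
and $V$. We refer to this as \emph{duality}.

\begin{lemma}\label{lem:rational}
Assume $(P_k)$. There are rational maps $W_l:Y_l\dashrightarrow\Gr(d_l,V)$,
for $1\le l<m$, with the following properties, where $W_0=0$ and $W_m=V$.
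\begin{enumerate}[label=\textup{(\roman*)}]
\item At a general point of $X$ we have $W_l\subset W_{l+1}$.
\item $W_l$ is given by a subsystem of $|H_l|$ without fixed components. If
it is dominant, it is an isomorphism.
\item $W_k$ maps a general fiber of $\pi_k$ isomorphically onto
$\{W:W_{k-1}\subset W\subset W_{k+1}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By duality it is enough to construct $W_l$ for $l>k$. Let $\mathbf P\to X$ be
the bundle of lines in $p_k^*\mathcal S$, and let $\xi$ be the pullback of the
hyperplane class under $\mathbf P\to\PP(V)$. By $(P_k)$, the integral
cohomology ring of $\mathbf P$ is that of $\PP(S_k)\to F$.

Let $G$ be a general fiber of $p_l$. By (a), the intersection numbers on
$\mathbf P|_G$ are the same as for $F$. For $F$, the variety $\mathbf P|_G$ is
a bundle over $\PP^{d_l-1}$, and an integral polynomial $\gamma$ in the
tautological Chern classes restricts to the point class of its fibers. So
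the image of $\mathbf P|_G$ in $\PP(V)$ has dimension $d_l-1$, and
$\int_{\mathbf P|_G}\xi^{d_l-1}\gamma=1$. This integral is the degree of the
image times the degree of $\gamma$ on a general fiber over it. Both factors
are therefore one, and the image is a linear space $\PP(W_l)$. In the same
way, a general fiber of $p_{\{l,l+1\}}$ sweeps out a variety of dimension
$d_l-1$. It lies in both $\PP(W_l)$ and $\PP(W_{l+1})$, which proves (i).

Let $C\subset Y_l$ be a general complete intersection curve. The restriction
of $\mathbf P$ to $p_l^{-1}(C)$ maps onto $\PP(W_l|_C)$, and the integral of
$\xi^{d_l}\gamma$ over it is $\deg W_l^*|_C$. Computed for $F$, the same
integral is $H_l\cdot C$. With (b), this gives the first assertion of (ii).
If $W_l$ is dominant, it embeds the Pl\"ucker coordinate ring in the section
ring of $H_l$. By (a) the two rings have the same Hilbert function, so they
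are equal.

The map in (iii) is finite. Its source and target have the same dimension and
degree by (a), so it is an isomorphism.
\end{proof}

The following lemma is the main point of this section.

\begin{lemma}\label{lem:bott}
Assume $(P_k)$, let $l=k+1<m$, and suppose that $b=n_l\ge2$. Let
$\mathcal K$ be a component of the space of lines of type $l$ that covers $X$,
and let $B\subset X$ be the base locus of the linear system defining $W_l$.
Then every member of $\mathcal K$ that meets $B$ is contained in $B$.
\end{lemma}

\begin{proof}
Suppose that a member $C$ meets $B$ without being contained in it. Choose a
smooth pointed curve $(\Delta,0)$ and a morphism $u:\PP^1\times\Delta\to X$
such that $u_0$ parametrizes $C$ and $u_t$ parametrizes a general member of
$\mathcal K$ for $t\ne0$. We shrink $\Delta$ when necessary. A general member
is free, so it avoids any given subset of codimension two
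\cite[II.3.7]{Kollar}. By (b) we may assume for $t\ne0$ that $u_t$ avoids $B$,
and that $p_lu_t$ avoids $\Sigma$ and is not contained in $\Sigma'$.

\smallskip\noindent
\emph{Step 1: a morphism $\PP^1\times\PP^b\to X$.}
Since $H_l\cdot C=1$, the linear system has exactly one base point $s_0$ on
$\PP^1\times\{0\}$, and $W_l$ takes a constant value $U$ on the rest of this
curve. For $t\ne0$, the subspaces $W_l(s,t)$ form a pencil. Its axis $A(t)$
has dimension $d_l-1$. The subspaces $W_{k-1}(t)\subset W_k(t)$ do not depend
on $s$, so they lie in $A(t)$. Choose an algebraic family of hyperplanes
$R(t)\subset W_k(t)$ containing $W_{k-1}(t)$. These families extend to $t=0$,
and $R(0)\subset A(0)\subset U$.

With $W$ ranging over $\Gr(d_k,V)$, put
\begin{align*}
 \mathcal P&=\{(s,t,W):(s,t)\ne(s_0,0),\ R(t)\subset W\subset W_l(s,t)\},\\
 \mathcal P'&=\{(s,t,W):R(t)\subset W\subset A(t)\},\\
 \mathcal P_0&=\{(s,0,W):R(0)\subset W\subset U\}\cong\PP^1\times\PP^b.
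\end{align*}
All three varieties are smooth and irreducible, and $\mathcal P'\to\Delta$ is
a bundle with fiber $\PP^1\times\PP^{b-1}$. On each of them consider the
morphism
\[
 (s,t,W)\longmapsto(\pi_k(u(s,t)),W).
\]
By Lemma~\ref{lem:rational}(iii), on a dense open subset of $\mathcal P$ it
lifts to $X$ through the finite morphism $(\pi_k,p_k)$. By normality the lift
extends to $\mathcal P$. Since $\mathcal P$ contains dense open subsets of
$\mathcal P'$ and $\mathcal P_0$, it extends to these as well, compatibly on
their intersection. Let $\varphi:\PP^1\times\PP^b\to X$ be the lift on
$\mathcal P_0$.

\smallskip\noindent
\emph{Step 2: Chern classes.}
Let $\varepsilon$ and $x$ be the hyperplane classes of the two factors. By
$(P_k)$ we have $\varphi^*c(S_k)=1-x$. As $p_l$ factors through $\pi_k$, we
also have $\varphi^*c_1(Q_l)=\varepsilon$.

By means of $\mathcal P'$, the restriction of $\varphi$ to
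$\PP^1\times\PP^{b-1}$ is homotopic to a morphism lying over the curve
$p_lu_t$ with $t\ne0$. By means of $\mathcal P$, its restriction to
$\{s\}\times\PP^b$ is homotopic to a morphism lying over a point outside
$\Sigma'$. For $i\le b$ these two restrictions together are injective in
degree $i$. Lemma~\ref{lem:vanishing} therefore gives
\[
 \varphi^*c(Q_l)=1+\varepsilon+\delta\,\varepsilon x^b
 \qquad\text{for some }\delta\in\ZZ.
\]
Now $c(S_k)c(E_l)c(Q_l)=1$, and $E_l$ has rank $b$. Hence
\[
 0=\varphi^*c_{b+1}(E_l)=-(1+\delta)\,\varepsilon x^b,
\]
and $\delta=-1$.

The class $\varphi^*Q_l-\cO(\varepsilon)$ in topological $K$-theory thus has
total Chern class $1-\varepsilon x^b$. After subtracting its rank, its Chern
character is $\pm\varepsilon x^b/b!$, and its Riemann--Roch number is
$\pm1/b!$. This number is an integer, because holomorphic line bundles
generate $K^0(\PP^1\times\PP^b)$. This contradicts $b\ge2$.
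\end{proof}

The last step is Bott's divisibility theorem for the top Chern class of a
bundle on the sphere $S^{2b+2}$.

\begin{proof}[Proof of Theorem~\ref{thm:second}\,\textup{(2)}]
By Lemma~\ref{lem:hoffman} we may assume $(P_k)$, after composing with a
duality of the Grassmannian if necessary. Let $l=k+1<m$. We claim that $W_l$
is dominant.

Suppose first that $n_l=1$. For a general pair $(x,x')\in\Gamma_k$, the spaces
$W_k(x)$ and $W_k(x')$ are hyperplanes in $W_l(x)$. So $\Gamma_k$ maps into
the irreducible variety of collinear pairs in $\Gr(d_k,V)$. By
Proposition~\ref{prop:pairs} it maps onto that variety. Thus
$W_l(x)=W_k(x)+W_k(x')$ is a general subspace.

Suppose now that $n_l\ge2$, and take $\mathcal K$ as in Lemma~\ref{lem:bott},
using Proposition~\ref{prop:lines}. The images of its members form a proper
covering family on $Y_l$. Consider the quotient of $Y_l$ by chains of these
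curves \cite[IV.4.16]{Kollar}. If it had positive dimension, some prime
divisor of $Y_l$ would miss a general member. This is impossible, because the
class group is $\ZZ H_l$. So two general points of $Y_l$ are joined by a chain
of bounded length, and by properness so are any two points. The base locus
$B$ is the preimage of a proper subset of $Y_l$, so Lemma~\ref{lem:bott}
forces $B=\varnothing$. Hence $W_l$ is a finite morphism between varieties of
the same dimension, and the claim follows.

By Lemma~\ref{lem:rational}(ii), $W_l$ is an isomorphism. On a general fiber
$G$ of $p_k$, the bundle $W_l$ contains the trivial bundle $W_k$, so its Chern
classes vanish above degree $n_l$. On the other hand
$c_{N-d_l}(Q_l)\cdot[G]\ne0$, and $d_l>n_l$. This excludes the second case of
Lemma~\ref{lem:hoffman}. Thus $(P_l)$ holds, and $W_k\subset W_l$ on all of
$X$.

By induction and duality we obtain nested morphisms $W_1,\ldots,W_{m-1}$ on
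$X$. They define a morphism $X\to F$ that pulls back each $H_l$ to $H_l$. It
is finite of degree one, hence an isomorphism.
\end{proof}

\section{Rigidity from a step of size one}\label{sec:seed}

We use the fact that a polarized variety $(Y,H)$ of dimension $r$ with
$H^r=1$ and $h^0(H)\ge r+1$ is $(\PP^r,\cO(1))$ \cite[Chapter~I]{Fujita}.

\begin{proposition}\label{prop:seed}
If $n_j=1$ for some $j$, then $Y_k\cong\Gr(d_k,N)$ for some $k$.
\end{proposition}

\begin{proof}
If $j=1$ or $j=m$, then $Y_1$ or $Y_{m-1}$ is $\PP^{N-1}$ by (a) and the fact
just recalled. Otherwise put $a=d_{j-1}$ and $c=N-d_j$, so that $N=a+c+1$.
Consider the projections
\[
 Y=Y_{j-1}\xleftarrow{\ q\ }X'=Y_{\{j-1,j\}}\xrightarrow{\ q'\ }Y'=Y_j .
\]
For the same reason, the general fibers of $q$ and $q'$ are $\PP^c$ and
$\PP^a$. We have $\dim Y=a(c+1)$ and $\dim Y'=(a+1)c$. By (b), the smooth
points of $X'$ with smooth images in $Y$ and $Y'$ have a complement of
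codimension at least two. General lines in general fibers of $q$ or $q'$
avoid this complement. We shall prove that $Y\cong\Gr(a,N)$.

\smallskip\noindent
\emph{Step 1: tangent spaces along a fiber.}
Let $y\in Y$ be general and $P=q^{-1}(y)\cong\PP^c$. For general $x\in P$, put
\[
 \sigma(x)=dq(\ker dq'_x)\subset T_yY .
\]
It has dimension $a$, because $(q,q')$ is finite. These spaces define a
saturated subsheaf $\mathcal N\subset T_yY\otimes\cO_P$.

Let $\ell\subset P$ be a general line. On $\ell$ the bundles $T_{X'}$ and
$q'^*T_{Y'}$ have degrees $c+1$ and $N$. So the kernel of $dq'$ along $\ell$
has degree at least $-a$, and $\deg\mathcal N|_\ell\ge-a$.

The component of $X'\times_YX'$ that dominates $Y$ has dimension
$a(c+1)+2c=\dim Y'+N-1$, and it contains the image of $\Gamma_j$. By
Proposition~\ref{prop:pairs}, its map to $Y'\times Y'$ is generically finite.
The kernel of the differential at $(x,x')$ is $\sigma(x)\cap\sigma(x')$, which
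therefore vanishes for general $x,x'\in P$. So the subbundle
$\mathcal N|_\ell$ of a trivial bundle has no trivial summand. We conclude that
\begin{equation}\label{eq:splitting}
 \mathcal N|_\ell\cong\cO(-1)^{a}.
\end{equation}

\smallskip\noindent
\emph{Step 2: the spaces $\sigma(x)$ span $T_yY$.}
Let $D_y$ be their span. By \eqref{eq:splitting}, for general $x$ and $x'$ the
space $\sigma(x')$ lies in the span of the values and first derivatives at $x$
of local sections of $\mathcal N$. That span is therefore $D_y$. In other
words, the distribution
\[
 \mathcal D=\ker dq+\ker dq'+[\ker dq,\ker dq']
\]
on $X'$ is generically the inverse image of the distribution $(D_y)$ on $Y$.
By duality it is also the inverse image of a distribution on $Y'$.

Let $r$ be its corank, and let $\mathcal C\subset\Omega_X$ be the saturated
conormal sheaf of its inverse image on $X$. Then $\det\mathcal C$ is trivial on
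the general fibers of both $p_{j-1}$ and $p_j$. It is thus a multiple of both
$H_{j-1}$ and $H_j$, so it is trivial. Hence $H^0(X,\Omega_X^r)\ne0$. As $X$ is
Fano, $r=0$.

\smallskip\noindent
\emph{Step 3: the Segre cone.}
By Step~2, $T_y^*Y$ is a subspace of $H^0(P,\mathcal N^*)$ of dimension
$a(c+1)$. Let $\Pi\subset P$ be a general hyperplane and $x\in\Pi$ a general
point. Vanishing of the $1$-jet along $\Pi$ at $x$ imposes at most $ac$
conditions. By \eqref{eq:splitting}, a section satisfying them vanishes on the
general lines in $\Pi$ through $x$, hence on $\Pi$. So the reflexive sheaf
$\mathcal N^*(-1)$ has $a$ linearly independent sections. It is trivial on
general lines, so these sections are independent at a general point. Its first
Chern class is zero, so they trivialize it.

Thus $T_y^*Y=H^0(P,\cO(1)^a)$. This identifies $T_yY$ with
$\CC^a\otimes\CC^{c+1}$ in such a way that the spaces $\sigma(x)$ fill a dense
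subset of the cone of rank-one tensors.

\smallskip\noindent
\emph{Step 4: leading forms of sections.}
Put $H=H_{j-1}$ and trivialize it near $y$. Let $s\in H^0(Y,kH)$ have order
$r$ at $y$, with leading form $s_r\in\Sym^rT_y^*Y$. We claim that
\begin{equation}\label{eq:leading}
 \partial_v^{k+1}s_r=0\qquad\text{for every tensor $v$ of rank one}.
\end{equation}
We may take $v$ general. A general line in a fiber of $q'$ gives a map $g$
from $\PP^1$ to the smooth locus of $Y$ with $g(0)=y$, $g'(0)=v$ and
$\deg g^*H=1$. The bundle $T_{X'}$ is globally generated on this line and
generically surjects onto $g^*T_Y$. Hence $g^*T_Y$ is nef.

Let $\mu$ be the order of $s$ along the graph of $g$ in $\PP^1\times Y$. Its
leading term there is a nonzero section of
$\Sym^\mu(g^*\Omega_Y)\otimes\cO(k)$ that vanishes at $0$ to order at least
$r-\mu$. So $r-\mu\le k$. Thus $s$ has multiplicity at least $r-k$ at every
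point $g(t)$. Rescaling local coordinates at $y$ and letting $t\to0$, we see
that $s_r$ has multiplicity at least $r-k$ at $v$. This is
\eqref{eq:leading}.

Let $\mathcal R_k$ be the space of polynomials on $\CC^a\otimes\CC^{c+1}$ that
satisfy \eqref{eq:leading}. In the Cauchy decomposition, the operators
$\partial_v^{k+1}$ span the summand of the partition $(k+1)$. The ideal they
generate is the sum over all partitions $\lambda$ with $\lambda_1>k$
\cite[\S4]{DEP}. Hence $\mathcal R_k$ is the sum of the summands with
$\lambda_1\le k$. This is the space spanned by products of at most $k$ minors,
that is, $H^0(\Gr(a,N),\cO(k))$ restricted to the big cell.

By (a), $\dim\mathcal R_k=h^0(Y,kH)$, so the leading forms span
$\mathcal R_k$. Therefore the section ring of $H$, filtered by order at $y$,
has the Pl\"ucker coordinate ring as its associated graded ring. The Rees
construction gives a flat projective family over $\mathbb A^1$ with central
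fiber $\Gr(a,N)$ and all other fibers isomorphic to $Y$. The Grassmannian is
smooth and $H^1(\Gr(a,N),T)=0$, so $Y\cong\Gr(a,N)$.
\end{proof}

Compare Mok's recognition of a Grassmannian from its minimal rational tangents
\cite{Mok}. That theorem requires smoothness, which is not known for $Y$ in
advance. Step~4 uses the Hilbert function in its place.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Proposition~\ref{prop:seed} with Theorem~\ref{thm:second}\,(2).
\end{proof}

\begin{corollary}\label{cor:ricci}
Let $F$ be as in Theorem~\ref{thm:main}. Every compact K\"ahler manifold of
positive Ricci curvature that is homeomorphic to $F$ is rational homogeneous.
\end{corollary}

\begin{proof}
Such a manifold is Fano by Kodaira's embedding theorem.
\end{proof}

\begin{corollary}\label{cor:deformation}
Let $F$ be as in Theorem~\ref{thm:main}. In a smooth projective family of Fano
varieties over a connected base, if one fiber is isomorphic to $F$, then all
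fibers are.
\end{corollary}

\begin{proof}
All fibers are diffeomorphic to $F$, hence are flag varieties. Flag varieties
are locally rigid, so the isomorphism type is locally constant.
\end{proof}

Corollary~\ref{cor:deformation} is due to Weber and Wi\'sniewski for complete
flags \cite{WW}, and to Li when $m=N-1$ \cite{Li}; both papers also treat other
Lie types. Earlier uniqueness theorems within a homeomorphism type include
those for projective spaces \cite{HK,Yau}, quadrics \cite{Brieskorn}, and the
adjoint variety of $G_2$ \cite{KT}.

\begin{remark}\label{rem:limits}
Theorem~\ref{thm:main} fails for $m=3$: the variety $\Fl(1,1,2)$ has a smooth
Fano degeneration that is not homogeneous \cite{Li}. The hypothesis $m\ge4$ was
used only for Theorem~\ref{thm:second}\,(1) and Proposition~\ref{prop:pairs}.

When all steps are at least two, we have not proved rigidity.
Theorem~\ref{thm:second} reduces it to the identification of a single $Y_k$.
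Unlike \cite{Watanabe}, we treat only type $A$, and we need the Pontryagin
classes. They enter only through Proposition~\ref{prop:todd}.
\end{remark}

\end{document}
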